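\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf{U}}

\title[Residually finite non-linear amalgams]{Residually finite non-linear hyperbolic amalgams:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Tholozan and Tsouvalas showed that suitable cyclic amalgams of cocompact lattices in $\Sp(d,1)$, $d\geq 2$, are hyperbolic, residually finite and not linear. We give a short proof of their theorem, non-linearity included. Superrigidity reduces it to two matrix computations, one real and one $p$-adic.
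\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{residually finite} if its subgroups of finite index intersect trivially, and \emph{linear} if it embeds in $\GL_r(k)$ for some $r$ and some field $k$. For finitely generated groups the second property implies the first, by a theorem of Malcev. Hyperbolic groups in the sense of Gromov \cite{Gromov} need not be linear. M.~Kapovich \cite{Kap} deduced this from the superrigidity of lattices in $\Sp(d,1)$, due to Corlette \cite{Cor} and Gromov--Schoen \cite{GS}, and further examples were obtained in \cite{CST,TT1} by amalgamating such lattices. A hyperbolic group that is not even residually finite has recently been announced \cite{OAI}.

Tholozan and Tsouvalas proved that some of these amalgams are residually finite. The purpose of this note is to simplify the proof of their result. We write $\ell(g)$ for the translation length of $g\in\Sp(d,1)$ on quaternionic hyperbolic space, and call an element of a group \emph{primitive} if it is not a proper power in that group.

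\begin{theorem}[{\cite[Thm. 1.1]{TT2}}]\label{main}
Any two cocompact lattices $\Gamma_1,\Gamma_2$ of $\Sp(d,1)$, $d\geq2$, have finite-index subgroups $\Gamma_1',\Gamma_2'$ with the following property. Whenever $\gamma_1\in\Gamma_1'$ and $\gamma_2\in\Gamma_2'$ are non-trivial, primitive and satisfy $\ell(\gamma_1)\neq\ell(\gamma_2)$, the group
\[\Gamma_1'\ast_{\gamma_1=\gamma_2}\Gamma_2'\]
is Gromov hyperbolic, residually finite and not linear.
\end{theorem}

The residual finiteness of amalgams is an old subject. Its basic method, which is to map onto amalgams of finite groups, goes back to Baumslag \cite{Bau}. See Higman \cite{Hig} for amalgams of $p$-groups, Evans \cite{Ev} for cyclic amalgams, and Wehrfritz \cite{Weh} and Douba--Tsouvalas \cite{DT} for amalgams of linear groups. The plan of our proof is that of Tholozan and Tsouvalas: eigenvalues obstruct linearity, and congruence quotients at one prime give residual finiteness. We use none of their results, and we shorten both halves of the argument.

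For non-linearity, \cite{TT2} relies on \cite[\S5]{TT1}. There $\ell(\gamma)$ is recovered from the ratio of the two largest moduli of eigenvalues, by a formula valid in proximal representations. We use instead the \emph{group generated by all the moduli}. Four explicit matrices show that this group is $e^{\ell(\gamma)\Z}$ in every unbounded real representation of the lattice. Neither proximal representations nor restricted highest weights are then needed.

For residual finiteness, \cite{TT2} takes filtrations from a theorem of Platonov \cite{Pla}, shows that the orders of $\gamma_1$ and $\gamma_2$ along them skip no power of $p$, extracts matching subsequences, and applies a criterion based on a separability statement. We observe that non-archimedean superrigidity, which is needed anyway, already places the lattices in $\GL_r(\Z_p)$. There the matching quotients can be written down by a formula, and the theorems of Platonov and Selberg drop out. Fix a prime $p$ and set
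\[\U_r=\{g\in\GL_r(\Z_p): g\equiv 1 \bmod p^2\}.\]

\begin{theorem}\label{rf}
For $i=1,2$, let $A_i$ be a subgroup of $\U_{r_i}$, and let $\gamma_i\in A_i$ be a non-trivial element that generates its own centralizer in $A_i$. Then $A_1\ast_{\gamma_1=\gamma_2}A_2$ is residually finite.
\end{theorem}

Apart from textbook facts, the proof of Theorem \ref{main} quotes superrigidity, a lemma on embedding rings in local fields, and, as in \cite{TT2}, the Bestvina--Feighn combination theorem. Each is stated where it is first used.

\section{Non-linearity of the amalgams}\label{s:nonlinear}

From now on $G=\Sp(d,1)$ with $d\geq2$. We prove the following form of \cite[Thm.~1.3]{TT1}.

\begin{theorem}\label{nonlinear}
Let $\Gamma_1,\Gamma_2$ be cocompact lattices of $G$, and let $\gamma_i\in\Gamma_i$ be elements of infinite order with $\ell(\gamma_1)\neq\ell(\gamma_2)$. Then $\Gamma_1$ and $\Gamma_2$ have finite image in every finite-dimensional representation of $\Gamma_1\ast_{\gamma_1=\gamma_2}\Gamma_2$ over any field.
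\end{theorem}

We first recall superrigidity.

\begin{theorem}[Corlette \cite{Cor}, Gromov--Schoen \cite{GS}]\label{super}
Let $\Gamma$ be a cocompact lattice of $G$ and $\rho:\Gamma\to\GL_r(K)$ a representation.
\begin{itemize}
\item[(i)] If $K=\R$, then $\rho(g)=\psi(g)\kappa(g)$ for all $g\in\Gamma$, where $\psi:G\to\GL_r(\R)$ is a continuous representation and $\kappa:\Gamma\to\GL_r(\R)$ is a bounded representation whose image commutes with $\psi(G)$.
\item[(ii)] If $K$ is a non-archimedean local field, then $\rho$ is bounded. Equivalently, a conjugate of $\rho$ has its entries in the ring of integers of $K$.
\end{itemize}
\end{theorem}

Part (i) is stated in this form in \cite[Thm. 3.7]{FH}. Part (ii) is often stated for buildings: an isometric action of $\Gamma$ on a Bruhat--Tits building fixes a point of the building or a point at infinity (see \cite[Thm. 1.2]{BDM}).\footnote{Here is the standard translation. An irreducible $\rho$ preserves no proper flag, hence no point at infinity of the building of $\PGL_r(K)$. So it is bounded modulo scalars, and $\det\rho$ has finite image because $\Gamma$ has property (T). A general $\rho$ is block triangular with irreducible diagonal blocks, which we may therefore take to be integral. Conjugation by a suitable diagonal matrix makes the remaining entries of a finite symmetric generating set integral too.}

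For $A\in\GL_r(\R)$, let $L(A)$ be the additive subgroup of $\R$ generated by the numbers $\log|\lambda|$, where $\lambda$ runs over the complex eigenvalues of $A$. The next lemma is the real computation. The metric on the symmetric space is normalized in its proof.

\begin{lemma}\label{moduli}
Let $\Gamma$ be a cocompact lattice of $G$ and let $\gamma\in\Gamma$ have infinite order. For every unbounded representation $\rho:\Gamma\to\GL_r(\R)$,
\[L(\rho(\gamma))=\ell(\gamma)\,\Z.\]
\end{lemma}

\begin{proof}
Realize $G$ as the group of the form $\bar x_0y_d+\bar x_dy_0+\sum_{0<j<d}\bar x_jy_j$ on $\mathbb H^{d+1}$. In terms of the matrix units $e_{jk}$, its Lie algebra contains
\[H=e_{00}-e_{dd},\qquad E=\mathbf i\,e_{0d},\qquad F=-\mathbf i\,e_{d0},\qquad Y=e_{01}-e_{1d},\]
and these satisfy
\[[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H,\qquad [H,Y]=Y.\]
Scale the metric so that $\ell(\exp tH)=|t|$.

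Write $\rho=\psi\kappa$ as in Theorem \ref{super}(i) and put $D=d\psi(H)$. The first three relations say that $(H,E,F)$ is an $\mathfrak{sl}_2$-triple, so $D$ is diagonalizable with integer eigenvalues. The fourth says that $d\psi(Y)$ maps the $j$-eigenspace of $D$ into the $(j+1)$-eigenspace. Now $\psi$ is non-trivial because $\rho$ is unbounded, and $G$ is connected with simple Lie algebra, so $d\psi(Y)\neq0$. Hence two consecutive integers are eigenvalues of $D$, and the eigenvalues of $D$ generate $\Z$.

As $\Gamma$ is cocompact, $\gamma$ is loxodromic. It is thus conjugate in $G$ to $\exp(\ell(\gamma)H)\,m$, where $m$ lies in a compact subgroup centralizing $H$. So $\rho(\gamma)$ is conjugate to
\[\exp(\ell(\gamma)D)\cdot\psi(m)\kappa(\gamma).\]
The matrix $\psi(m)\kappa(\gamma)$ commutes with $D$ and lies in a compact group. The moduli of the eigenvalues of $\rho(\gamma)$ are therefore exactly the numbers $e^{j\ell(\gamma)}$, with $j$ an eigenvalue of $D$.
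\end{proof}

To pass from an arbitrary field to $\R$ we use a variant, due to Breuillard and Gelander, of a lemma of Tits \cite[Lem. 2.1]{BG}: \emph{if $S$ is an infinite subset of a finitely generated integral domain $R$, then $R$ embeds in a local field in which $S$ is unbounded.}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Let $\rho$ be a representation of the amalgam for which, say, $\rho(\Gamma_1)$ is infinite. The matrix entries of $\rho$ generate a finitely generated domain. Embed it in a local field in which the entries of $\rho(\Gamma_1)$ are unbounded. By Theorem \ref{super}(ii) this field is $\R$ or $\C$, and since $\GL_r(\C)\subset\GL_{2r}(\R)$ we may regard $\rho$ as real.

Put $A=\rho(\gamma_1)=\rho(\gamma_2)$. Lemma \ref{moduli} gives $L(A)=\ell(\gamma_1)\Z\neq0$. So $A$ has an eigenvalue off the unit circle, and $\rho(\Gamma_2)$ is unbounded as well. The lemma now gives $L(A)=\ell(\gamma_2)\Z$, whence $\ell(\gamma_1)=\ell(\gamma_2)$, a contradiction.
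\end{proof}

\section{Residual finiteness of $p$-adic amalgams}

For $g\in\U_r\smallsetminus\{1\}$, let $v(g)\geq2$ be the largest integer $a$ with $g\equiv1\bmod p^a$. The $p$-adic computation is the classical one behind Minkowski's lemma on torsion in congruence subgroups.

\begin{lemma}\label{order}
Let $g\in\U_r\smallsetminus\{1\}$ and $n\geq1$. The order of $g$ modulo $p^{v(g)+n}$ is exactly $p^n$. In particular, $\U_r$ is torsion-free.
\end{lemma}

\begin{proof}
Write $g=1+p^aZ$ with $a=v(g)$, so that $Z\not\equiv0\bmod p$. Since $2a\geq a+2$, the binomial formula gives $g^p\equiv1+p^{a+1}Z\bmod p^{a+2}$, that is, $v(g^p)=a+1$. By induction $v(g^{p^n})=a+n$. So $g^{p^n}$ is trivial modulo $p^{a+n}$, while $g^{p^{n-1}}$ is not.
\end{proof}

We need two standard facts about an amalgam $A\ast_CB$. First, the elements outside $C$ are exactly the \emph{reduced words}, that is, the non-empty products of letters taken alternately from $A\smallsetminus C$ and $B\smallsetminus C$ \cite[\S I.1.2]{Serre}. Second, if $A$ and $B$ are finite, then $A\ast_CB$ is virtually free \cite[\S II.2.6]{Serre}, and so residually finite. The use of centralizers below is borrowed from \cite[Prop. 3.2]{TT2}.

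\begin{proof}[Proof of Theorem \ref{rf}]
Let $\Delta$ be the amalgam and $\gamma\in\Delta$ the common image of $\gamma_1$ and $\gamma_2$. Let $A_{i,n}$ be the reduction of $A_i$ modulo $p^{v(\gamma_i)+n}$. By Lemma \ref{order}, the image $\bar\gamma_i$ of $\gamma_i$ in this finite group has order $p^n$, for $i=1$ and for $i=2$. Reduction therefore defines a homomorphism
\[\pi_n:\Delta\longrightarrow A_{1,n}\ast_{\bar\gamma_1=\bar\gamma_2}A_{2,n}\]
to a residually finite group. It suffices to show that each $g\neq1$ in $\Delta$ survives under some $\pi_n$.

If $g=\gamma^m$, take $p^n>|m|$. Otherwise $g$ is a reduced word. A letter $h\in A_i\smallsetminus\langle\gamma_i\rangle$ satisfies $h\gamma_i\neq\gamma_ih$. These two matrices remain distinct modulo all large powers of $p$, so the image of $h$ lies outside $\langle\bar\gamma_i\rangle$ for all large $n$. As $g$ has finitely many letters, $\pi_n(g)$ is a reduced word for large $n$, and hence is non-trivial.
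\end{proof}

\section{Lattices as $p$-adic matrix groups}

The following lemma holds for every prime $p$, and the reader may take $p=2$. Its proof is the integrality step in Margulis' deduction of arithmeticity from superrigidity.

\begin{lemma}\label{padic}
Every cocompact lattice $\Gamma$ of $G$ has a finite-index subgroup that embeds in some $\U_r$.
\end{lemma}

\begin{proof}
The entries of $\Gamma\subset\GL_{4d+4}(\R)$ generate a finitely generated field. This field embeds in a finite extension of $\Q_p$, because $\Q_p$ has infinite transcendence degree over $\Q$. Restriction of scalars embeds $\Gamma$ in some $\GL_r(\Q_p)$. By Theorem \ref{super}(ii), a conjugate of the image lies in $\GL_r(\Z_p)$, where $\U_r$ has finite index.
\end{proof}

\section{Proof of the main theorem}

We use the combination theorem \cite{BF} in the form recorded in \cite[\S2]{CST}: \emph{an amalgam of two hyperbolic groups along a subgroup that is quasiconvex in both and malnormal in one of them is hyperbolic.}

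\begin{proof}[Proof of Theorem \ref{main}]
Choose $\Gamma_i'\subset\Gamma_i$ by Lemma \ref{padic}, with the same $p$ for $i=1,2$. These are cocompact lattices, hence hyperbolic groups, and they are torsion-free by Lemma \ref{order}.

Let $\gamma_i\in\Gamma_i'$ be non-trivial and primitive. The stabilizer in $\Gamma_i'$ of the axis of $\gamma_i$ acts freely and properly on a line. It is therefore cyclic, and equals $\langle\gamma_i\rangle$ by primitivity. An element that conjugates one non-trivial power of $\gamma_i$ to another preserves the axis. So $\langle\gamma_i\rangle$ is malnormal in $\Gamma_i'$, and in particular is the centralizer of $\gamma_i$. It is also quasiconvex, as it acts cocompactly on a geodesic.

Thus $\Gamma_1'\ast_{\gamma_1=\gamma_2}\Gamma_2'$ is hyperbolic by the combination theorem and residually finite by Theorem \ref{rf}. If $\ell(\gamma_1)\neq\ell(\gamma_2)$, it is not linear, by Theorem \ref{nonlinear} applied to the infinite groups $\Gamma_1'$ and $\Gamma_2'$.
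\end{proof}

\begin{remark}
Theorem \ref{rf} also gives \cite[Thm. 1.2]{TT2}, the residual finiteness statement for any two non-elementary hyperbolic groups that are linear in characteristic zero. Realize both groups over one finitely generated subring of $\C$. By Cassels \cite{Cas}, such a ring embeds in $\Z_p$ for some $p$, and this replaces Lemma \ref{padic}. The rest is unchanged, since a primitive element of a torsion-free hyperbolic group generates a malnormal quasiconvex subgroup.
\end{remark}

\end{document}
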